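\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Undecidability in the Hanoi towers groups]{Undecidability and
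non-separability\\ in the Hanoi towers groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F10, 20E08; Secondary 20E26, 20E45}
\keywords{Hanoi towers groups, order problem, conjugacy problem, membership
problem, profinite topology}

\begin{abstract}
We prove that the order problem, the conjugacy problem and the membership problem
for cyclic subgroups are undecidable in the Hanoi towers group $H^{(k)}$, for every
number $k\ge4$ of pegs. For three pegs the order problem is known to be decidable.
We also show that, for $k\ge4$, the group $H^{(k)}$ has a cyclic subgroup and a
conjugacy class which are not closed in the profinite topology. In particular it is
not double coset separable, which answers a question of D'Angeli and Rodaro. These
results come from a simulation of arbitrary two-counter machines by periodic
sequences of moves on four pegs.
\end{abstract}

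\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}

Let $k\ge3$ and $X=\{0,\ldots,k-1\}$. A configuration of the Tower of Hanoi with $k$
pegs is a word over $X$, listing the pegs of the discs from the smallest disc to the
largest. There is at most one legal move between two pegs $i$ and $j$: it replaces
the first letter belonging to $\{i,j\}$ by the other one. This defines an involution
$a_{ij}$ of the rooted tree $X^*$, and these involutions generate the \emph{Hanoi
towers group} $H^{(k)}$ of Grigorchuk and \v{S}uni\'c \cite{GS06}. The group
$H^{(3)}$ is regular branch and has bounded activity \cite{GS06,BSZ12}. Much less is
known for $k\ge4$, where the activity is exponential. The word problem is solvable in
subexponential time \cite{Bon14}, and it has been shown only recently that these
groups are branch \cite{Br26}.

The best understood branch groups behave well both algorithmically and in their
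finite quotients. In the first Grigorchuk group, conjugacy classes and finitely
generated subgroups are closed in the profinite topology, and the conjugacy and
subgroup membership problems are decidable \cite{Leo98,GW03}. D'Angeli and Rodaro
\cite{DR26} found a limit to this behaviour: a finitely generated regular branch
group of bounded activity is never \emph{double coset separable}, that is, it has two
finitely generated subgroups whose product is not closed. Their theorem covers
$H^{(3)}$, and they ask whether the groups $H^{(k)}$ with $k\ge4$ are double coset
separable \cite[Question~9.1]{DR26}.

We show that with a fourth peg both decidability and separability fail at a far more
basic level.

\begin{thmx}\label{thm:A}
Let $k\ge4$. Each of the following problems about elements of $H^{(k)}$, given as
words in the generators, is undecidable:
\begin{enumerate}
\item given $g$, decide whether $g$ has finite order;
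\item given $g$ and $h$, decide whether they are conjugate;
\item given $g$, decide whether $a_{01}\in\langle g\rangle$.
\end{enumerate}
In particular, the subgroup membership problem of $H^{(k)}$ is undecidable.
\end{thmx}

The bound on $k$ in (1) is sharp, because the order problem is decidable for bounded
automata \cite{BBSZ13}. In terms of the puzzle, (1) reads as follows. Fix a finite
list of pairs of pegs, and play the corresponding moves over and over. No algorithm
can tell from the list whether some number of repetitions, independent of the number
of discs, restores every configuration.

\begin{thmx}\label{thm:B}
Let $k\ge4$. Then $H^{(k)}$ has a cyclic subgroup and a conjugacy class which are not
closed in the profinite topology. Hence $H^{(k)}$ is not subgroup separable, not
double coset separable and not conjugacy separable.
\end{thmx}

The order and conjugacy problems for groups generated by finite automata were raised
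by Grigorchuk, Nekrashevych and Sushchanskii \cite{GNS00}. An automaton group with
undecidable conjugacy problem was constructed by \v{S}uni\'c and Ventura \cite{SV12},
and examples with undecidable order problem were constructed by Gillibert
\cite{Gil18} and by Bartholdi and Mitrofanov \cite{BM20}. In those works the
automaton is built from a machine or from an undecidable group presentation. Here the
automaton is given in advance and is very small. All our constructions take place in
\[
 G=\langle a_{01},a_{02},a_{12},a_{03},a_{13}\rangle\le H^{(4)},
\]
which is generated by an automaton with five non-trivial states over four letters.
Theorems~\ref{thm:A} and~\ref{thm:B} follow from the fact that this one group
simulates every two-counter machine (see Section~\ref{sec:machines} for our
conventions on machines). Put $\tau=(a_{01}a_{02}a_{12})^{32}$.

\begin{thmx}\label{thm:C}
For every two-counter machine $\M$ there are $f_1,f_2\in G$ and an integer $e\ge2$
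such that the elements
\[
 g_n=\tau^{-16^n}f_1\,\tau^{16^n}f_2\qquad(n\ge0)
\]
have the following properties.
\begin{enumerate}
\item If $\M$ halts on input $n$, then the order of $g_n$ is a power of $3$, and
$g_n$ is conjugate to $g_n^e$ in $G$.
\item If $\M$ does not halt on input $n$, then $g_n$ has infinite order. However, its
image in any finite quotient of $G$ has order a power of $3$ and is conjugate to its
$e$-th power.
\end{enumerate}
\end{thmx}

Since the word problem is decidable, Theorem~\ref{thm:A}(1) has the following
immediate consequence.

\begin{corollary}
For $k\ge4$, the largest finite order of an element of length at most $n$ in
$H^{(k)}$ is not bounded by any computable function of $n$.
\end{corollary}

We now outline the argument. The order of a tree automorphism is governed by its
first-return maps to subtrees \cite{BBSZ13}. Following Bartholdi and Mitrofanov
\cite{BM20}, we store the counters in exponents, and we arrange that passing to a
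first-return map performs a step of the machine. The new difficulty is that the
program cannot be written in the automaton. It has to be a part of the element, and
it has to survive the passage to first-return maps. We use the fact that a sequence
of moves which avoids a peg $\alpha$ is its own section at $\alpha$. With four pegs,
such sequences form a copy of the branch group $H^{(3)}$, so that a single one can
carry any finite amount of data. We construct a fixed group word which, for suitable
values of its parameters, reduces to any prescribed program
(Proposition~\ref{prop:universal}). The parameters are stored in two elements which
are both read and preserved at every step. This is the scheme of von Neumann's
self-reproducing automata and of Kleene's recursion theorem.

Section~\ref{sec:prelim} collects the background and some computations with three
pegs. In Section~\ref{sec:branching} we find a branching subgroup of $G$; we do not
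use \cite{Br26}. The universal word is constructed in Section~\ref{sec:templates},
and the three theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:questions} contains some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sections and rigid embeddings}
Our notation follows \cite{DR26}. Groups act on the right, $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}g^h$. The section of $g\in\Aut(X^*)$ at a vertex $v$ is given by
$(vu)^g=v^gu^{g|_v}$, and $g=(g|_0,\ldots,g|_{k-1})\sigma$ means that $g$ has these
sections and permutes $X$ by $\sigma$. The automorphism $\lambda_v(f)$ maps $vu$ to
$vu^f$ and fixes all words not beginning with $v$. We shall constantly use the rules
\begin{equation}\label{eq:sections}
 (gh)|_v=g|_v\,h|_{v^g},\qquad
 \lambda_v(f)^g=\lambda_{v^g}\bigl(f^{g|_v}\bigr).
\end{equation}
We say that $g$ \emph{transports} $v$ to $w$ if $v^g=w$ and $g|_v=1$. In this case
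$\lambda_v(f)^g=\lambda_w(f)$ for all $f$. For a group $B\le\Aut(X^*)$, we write
$\St_B(1)$ for the pointwise stabiliser of the first level and $\rist_B(v)$ for
$B\cap\lambda_v(\Aut(X^*))$.

The first lemma is a standard computation in a wreath product.

\begin{lemma}\label{lem:wreath}
Let $B\le\Aut(X^*)$. Let $R\in\Aut(X^*)$ have finite order $\ell$, and let $v$ be a
vertex whose $R$-orbit has length $\ell$. For $h_0,\ldots,h_{\ell-1}\in B$ put
$\Pi(h_0,\ldots,h_{\ell-1})=\prod_j\lambda_v(h_j)^{R^j}$.
\begin{enumerate}
\item[(a)] The element $\Pi(h_0,\ldots,h_{\ell-1})R$ is conjugate to
$\lambda_v(h_0\cdots h_{\ell-1})R$ by an element of $\Pi(B^\ell)$.
\item[(b)] We have $(\lambda_v(h)R)^\ell=\Pi(h,\ldots,h)$ and
$\ord(\lambda_v(h)R)=\ell\ord(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Pi$ is an injective homomorphism, and conjugation by $R$ shifts the
coordinates cyclically. This gives (b). For (a), let $z=\Pi(z_0,\ldots,z_{\ell-1})$,
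where $z_0=z_\ell=1$ and $z_j=(h_j\cdots h_{\ell-1})^{-1}$ for $0<j<\ell$.
Conjugation by $z^{-1}$ replaces $h_j$ by $z_jh_jz_{j+1}^{-1}$, as required.
\end{proof}

\begin{lemma}[Grigorchuk {\cite[Theorem~4]{Gri00}}; see also
{\cite[Lemma~2.3]{DR26}}]\label{lem:grig}
If $J$ is a non-trivial normal subgroup of a level-transitive group $B$, then for
some $m$ we have $\rist_B(v)'\le J$ for all $v\in X^m$.
\end{lemma}

\subsection{Counter machines}\label{sec:machines}
A \emph{two-counter machine} has a finite set of states, including an initial state
$q_0$ and a halting state. Every non-halting state $q$ comes with two states $q',q''$,
an index $i(q)\in\{1,2\}$ and numbers $\delta_1(q),\delta_2(q)\in\{-1,0,1\}$. One step
of the machine is
\[
 (q,n_1,n_2)\longmapsto\bigl(q^*,\,n_1+\delta_1(q),\,n_2+\delta_2(q)\bigr),
 \qquad
 q^*=\begin{cases}q'&\text{if }n_{i(q)}=0,\\ q''&\text{if }n_{i(q)}>0.\end{cases}
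\]
The run on input $n\ge0$ starts from $(q_0,n,0)$. We require that the counters stay
non-negative along these runs; this holds if every decrement is preceded by a test.
By Minsky's theorem \cite{Min61}, there is such a machine for which the set of inputs
on which it halts is not recursive.

\subsection{Three pegs}\label{sec:three}
In this subsection $X=\{0,1,2\}$ and $H=H^{(3)}$. The generators are
\[
 a=a_{01}=(1,1,a)(0\ 1),\qquad b=a_{02}=(1,b,1)(0\ 2),\qquad
 c=a_{12}=(c,1,1)(1\ 2).
\]
We use one known fact about $H$, namely that its derived subgroup satisfies
$\lambda_v(H')\le H'$ for every vertex $v$ \cite{GS06,BSZ12}. Put $t=abc$. By
\eqref{eq:sections},
\begin{equation}\label{eq:t}
\begin{gathered}
 t=(b,1,ac)(0\ 2),\qquad t^2=(bac,1,acb),\qquad (t^2)^a=(1,bac,cba),\\
 bac=(a,bc,1)(0\ 1),\qquad (bac)^2=(t,bca,1).
\end{gathered}
\end{equation}
Moreover, $a$ transports $1$ to $0$, and $bc$ transports $0$ to $1$. Therefore
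\begin{equation}\label{eq:counter}
\begin{gathered}
 t^4\text{ fixes }00\text{ and }t^4|_{00}=t,\\
 t^2\text{ transports }001\text{ to }010\text{ and }010\text{ to }001.
\end{gathered}
\end{equation}

Let $N$ be the normal closure of $t$ in $H$. Modulo $N$ we have $ab\equiv c$, so
$H/N$ is abelian. Thus $N=H'\cup tH'$, and $t^2\in H'$. Let
$\varepsilon\colon X^*\to H/N$ be the monoid homomorphism sending $0,1,2$ to
$cN,bN,aN$, respectively. Then $a_{ij}N=\varepsilon(i)\varepsilon(j)$. We call a word
\emph{even} if each letter occurs in it an even number of times. For such a word
$\varepsilon(v)=1$.

\begin{lemma}\label{lem:three}
\leavevmode
\begin{enumerate}
\item[(a)] For $g\in H$ and $v\in X^*$ we have
$g|_vN=gN\,\varepsilon(v)\,\varepsilon(v^g)$.
\item[(b)] Let $v=ui$ with $u\in X^*$ and $i\in X$, and let $g\in N$. Then some
$h\in\lambda_u(H')$ fixes all words of length $|v|$ and satisfies $h|_v=g$.
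\item[(c)] Every element of $H$ is the section at $0$ of an element of $\St_H(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The generator $a_{ij}$ either fixes $v$ with section $a_{ij}$, or changes one
letter between $i$ and $j$ and has trivial section. So the formula holds for
generators, and it extends to products by \eqref{eq:sections}.

(b) By \eqref{eq:t}, one of the elements $1$, $t^2$, $(t^2)^a$ of $\St_{H'}(1)$ has
its section at $i$ in $gH'$. Multiply it by a suitable element of $\lambda_i(H')$ and
apply $\lambda_u$.

(c) If $\{i,j,l\}=X$, then $a_{ij}a_{il}a_{ij}a_{jl}$ fixes the first level and has
section $a_{ij}$ at both $j$ and $l$. Taking $j=0$ or $l=0$ gives the three
generators.
\end{proof}

We have $(cb)^2=(cb,c,b)(0\ 1\ 2)$. Hence
\[
 r:=\lambda_0\bigl((bc)^2\bigr)(cb)^2=(bc,c,b)(0\ 1\ 2)
\]
is an element of order $3$ in $H'$. We say that $\iota$ \emph{inverts} $f$ if
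$f^\iota=f^{-1}$. If in addition $f^3=1$, then
\begin{equation}\label{eq:invert}
 [f,\iota]=f^{-2}=f.
\end{equation}

\begin{lemma}\label{lem:r}
The element $r$ is inverted by an element of $N$. For every non-empty word $v$, the
element $\lambda_v(r)$ is inverted by an element of $H'$.
\end{lemma}

\begin{proof}
Let $\iota=(btc,ctb,t)(0\ 1)$. Both $r\iota$ and $\iota r^{-1}$ are equal to
$(btb,ct,tc)(1\ 2)$, so $\iota$ inverts $r$. By \eqref{eq:t}, the group $N$ contains
$(t^2)^a\,bac=(a,bacbc,cba)(0\ 1)$. Its three sections agree with those of $\iota$
modulo $H'$, whence $\iota\in N$. The second assertion follows from
Lemma~\ref{lem:three}(b) with $g=\iota$.
\end{proof}

The next elements will be used to multiply sections placed at different vertices.

\begin{lemma}\label{lem:router}
For every even $n\ge2$ there is $R_n\in H'$ with the following properties. It has
order $3^n$ and is transitive on $X^n$. For any two even words $v,w\in X^n$, some
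power of $R_n$ transports $v$ to $w$. Finally, $R_n$ is a product of conjugates of
elements $\lambda_u(r)$ with $u\in X^*$.
\end{lemma}

\begin{proof}
Let $Q_0=1$ and $Q_n=\lambda_0(Q_{n-1})r$. By Lemma~\ref{lem:wreath}(b), the element
$Q_n\in H'$ has order $3^n$ and is transitive on $X^n$. For an even word $v\in X^n$,
let $g_v$ be the section at $0^n$ of the power of $Q_n$ which maps $0^n$ to $v$. Then
$g_{0^n}=1$, and $g_v\in N$ by Lemma~\ref{lem:three}(a). Two even words cannot differ
only in their last letter. Hence Lemma~\ref{lem:three}(b) provides $h\in H$ fixing
$X^n$ pointwise, with $h|_v=g_v^{-1}$ for all even $v\in X^n$. The powers of
$R_n=Q_n^h$ transport $0^n$ to every even word of length $n$, and the lemma follows.
\end{proof}

\section{A branching subgroup on four pegs}\label{sec:branching}

From now on $X=\{0,1,2,3\}$, unless stated otherwise. The symbol $\alpha$ denotes one
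of the letters $2,3$, and $\bar\alpha$ denotes the other one. Let $H_\alpha$ be the
subgroup of $H^{(4)}$ generated by the three moves which avoid the peg $\alpha$. An
element of $H_\alpha$ leaves the letters $\alpha$ of a word in place, and acts on the
remaining letters as an element of $H$, with $\bar\alpha$ in the role of $2$. Thus
$H_\alpha\cong H$, and
\begin{equation}\label{eq:persist}
 \alpha^x=\alpha,\qquad x|_\alpha=x\qquad(x\in H_\alpha).
\end{equation}
We denote by $t_\alpha,r_\alpha,R_{n,\alpha},N_\alpha$ the copies of $t,r,R_n,N$ in
$H_\alpha$.

A word over $\{0,1\}$ will be called \emph{binary}. For a binary word $v$, let
$\mu^\alpha_v\colon H_\alpha'\to H_\alpha'$ be the copy of
$\lambda_v\colon H'\to H'$. The element $\mu_v^\alpha(h)$ fixes $v$ with section $h$.
It moves only words which begin with $v$ \emph{after deleting the letters $\alpha$},
so it must be distinguished from $\lambda_v(h)$.

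The group $G=\langle H_2,H_3\rangle$ is closed under taking sections, and it induces
the full symmetric group on $X$. By Lemma~\ref{lem:three}(c), every element of $G$ is
the section at $0$ of an element of $\St_G(1)$. In particular, $G$ is
level-transitive. Let $L$ be the normal closure of $\{t_2,t_3\}$ in $G$, and let
$E=\langle H_2',H_3'\rangle$.

\begin{lemma}\label{lem:L}
Every element of $L$ is the section at $00$ of an element of $E$ fixing $00$.
\end{lemma}

\begin{proof}
We first show that $L$ is equal to
$L_0=\langle N_2,N_3,N_2^{a_{02}},N_3^{a_{03}}\rangle$, for which it suffices to see
that $L_0$ is normal in $G$. The involution $a_{01}$ normalises $N_2$ and $N_3$. Since
$a_{02}a_{01}\in a_{01}a_{02}N_3$ and $a_{03}a_{01}\in a_{01}a_{03}N_2$, it normalises
$L_0$. The involution $a_{12}$ normalises $N_3$, and also $N_3^{a_{03}}$, because it
commutes with $a_{03}$. As $a_{12}\in a_{01}a_{02}N_3$ and
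$a_{02}a_{12}\in a_{01}N_3$, it conjugates $N_2$ and $N_2^{a_{02}}$ into $L_0$. Hence
$L_0$ is normalised by $\langle a_{01},a_{12},N_3\rangle=H_3$ and, by symmetry, by
$H_2$.

The sections at $00$ of the elements of $E$ fixing $00$ form a group $E_0$, which
contains $N_2$ and $N_3$ by Lemma~\ref{lem:three}(b). Given $g\in N_3$, choose
$h\in H_3'$ fixing $0$ with $h|_0=g$. By \eqref{eq:persist}, $h$ fixes $03$ with
section $g$. Let $f\in H_2'$ be a power of $R_{2,2}$ which maps $03$ to $00$. By
Lemma~\ref{lem:three}(a), $f|_{03}=a_{03}z$ with $z\in N_2$. Then $h^f$ fixes $00$
with section $g^{a_{03}z}$. It follows that $N_3^{a_{03}}\le E_0$. Symmetrically
$N_2^{a_{02}}\le E_0$, and so $L\le E_0$.
\end{proof}

Let $K$ be the subgroup generated by the elements of order $3$ in $G$ which are
inverted by an element of $L$. It is normal in $G$, and $K\le L$ by
\eqref{eq:invert}. By Lemmas~\ref{lem:r} and~\ref{lem:router}, it contains $r_\alpha$
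and all the $R_{n,\alpha}$. Put
\[
 f_0=[r_2,r_3].
\]
Since $r_2$ and $r_3$ act on $X$ as $(0\ 1\ 3)$ and $(0\ 1\ 2)$, we have $0^{f_0}=1$.

\begin{proposition}\label{prop:K}
We have $\lambda_v(K)\le K$ for every vertex $v$. Moreover, $\lambda_0(K)$ is
contained in the subgroup $\langle f_0^{\,g}:g\in L\rangle$.
\end{proposition}

\begin{proof}
Fix $j\in\{1,2,3\}$, and consider the group
\[
 L_j=\{h|_0:h\in\St_L(1),\ h|_j=1\}.
\]
It is normalised by the sections at $0$ of $\St_G(1)$, hence by $G$. Choose $z\in G$
with $0^z=0$ and $1^z=j$. By \eqref{eq:t}, the element $(t_\alpha^2)^z$ lies in
$\St_L(1)$ and has trivial section at $j$. Its section at $0$ is a conjugate of
$t_\alpha^{-1}$, because $bac=(t^{-1})^c$. Therefore $L\le L_j$. For each $g\in L$ we
may thus choose $g^{(j)}\in\St_L(1)$ with section $g$ at $0$ and trivial section
at $j$.

Let $f\in G$ have order $3$ and be inverted by $\iota\in L$. Computing the four
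sections with the help of \eqref{eq:invert}, we find
\[
 \bigl[[f^{(1)},\iota^{(2)}],\iota^{(3)}\bigr]=\lambda_0(f).
\]
This element of $G$ has order $3$ and is inverted by $\iota^{(1)}$, so it belongs to
$K$. Hence $\lambda_0(K)\le K$. Conjugating, we get $\lambda_i(K)\le K$ for all
$i\in X$, and the first assertion follows by induction on $|v|$.

For the second one, note that $[f_0,\lambda_0(f)]=\lambda_1(f')\lambda_0(f)$ for some
$f'$. The element $\iota^{(1)}$ commutes with $\lambda_1(f')$, so that
\[
 \bigl[[f_0,\lambda_0(f)],\iota^{(1)}\bigr]=\lambda_0([f,\iota])=\lambda_0(f).
\]
The left-hand side is a product of $L$-conjugates of $f_0^{\pm1}$.
\end{proof}

For $m\ge0$ put $K_m=\prod_{v\in X^m}\lambda_v(K)$, and put $K_\infty=1$. These
subgroups are normal in $G$ and form a descending chain, with $K_0=K$.

\begin{corollary}\label{cor:finite}
Every normal subgroup of finite index in $G$ contains $K_m$ for some $m<\infty$.
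\end{corollary}

\begin{proof}
The subgroup $K'$ is normal in $G$ and contains $f_0$. By Proposition~\ref{prop:K} it
contains $\lambda_0(K)$, hence $K_1$. Therefore
$K_{m+1}\le\prod_{v\in X^m}\rist_G(v)'$ for all $m$, and Lemma~\ref{lem:grig} applies.
\end{proof}

\section{Reductions and templates}\label{sec:templates}

\subsection{Reductions}
We only need first-return maps of a very special kind.

\begin{definition}\label{def:reduction}
Let $g,h\in K$. An \emph{elementary reduction} from $g$ to $h$ consists of a vertex
$v$ and an element $R\in K$ such that
\begin{itemize}
\item the order $\ell$ of $R$ is a power of $3$ and equals the length of the
$R$-orbit of $v$;
\item $g$ is conjugate in $G$ to $\lambda_v(h)R$.
\end{itemize}
Its \emph{weight} is $\ell$ and its \emph{depth} is $|v|$. We write $g\Rightarrow h$
if there is a finite chain of elementary reductions from $g$ to $h$. Along a chain,
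weights are multiplied and depths are added.
\end{definition}

Taking $R=1$, we see that $\lambda_v(h)\Rightarrow h$, and that elements of $K$ which
are conjugate in $G$ reduce to each other.

\begin{lemma}\label{lem:reduction}
Suppose that $g\Rightarrow h$ with weight $\ell$ and depth $d$, and let
$0\le m\le\infty$.
\begin{enumerate}
\item[(a)] We have $\ord(g)=\ell\ord(h)$.
\item[(b)] If $h^j\in K_m$, then $g^{\ell j}\in K_{m+d}$.
\item[(c)] Let $e\equiv1\pmod\ell$. If $h$ and $h^e$ are conjugate in $K/K_m$, then
$g$ and $g^e$ are conjugate in $K/K_{m+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat an elementary reduction. Since $K$ and the $K_m$ are normal in
$G$, we may assume that $g=\lambda_v(h)R$. Then (a) and (b) follow from
Lemma~\ref{lem:wreath}(b). For (c), write $e=1+\ell j$. We have
$g^e=\Pi(h^{j+1},h^j,\ldots,h^j)R$, which is conjugate in $K$ to $\lambda_v(h^e)R$ by
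Lemma~\ref{lem:wreath}(a). If $h^e\in h^zK_m$ with $z\in K$, then the latter element
is congruent modulo $K_{m+d}$ to $\lambda_v(h^z)R=g^{\Pi(z,\ldots,z)}$.
\end{proof}

There are two sources of reductions. Let $R$ and $v=v_1$ be as in
Definition~\ref{def:reduction}, and let $v_1,\ldots,v_M$ be distinct vertices of the
$R$-orbit of $v$, listed in the order in which they are visited. If powers of $R$
transport $v$ to each $v_i$, then Lemma~\ref{lem:wreath}(a) gives
\begin{equation}\label{eq:product}
 \lambda_{v_1}(h_1)\cdots\lambda_{v_M}(h_M)\,R\ \Rightarrow\ h_1\cdots h_M
 \qquad(h_i\in K).
\end{equation}

The second source produces conjugations. Call an element $x$ \emph{admissible of type
$\alpha$} if $x\in H_\alpha'$, $x$ fixes the first level, and $x|_1=1$. These elements
form a group. It contains $t_\alpha^2$, and it contains $\mu_v^\alpha(H_\alpha')$ for
every binary word $v$ beginning with $0$. Put $s_\alpha=r_{\bar\alpha}^{-1}$; this
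element of order $3$ maps $\alpha$ to $1$.

\begin{lemma}\label{lem:open}
Let $x$ be admissible of type $\alpha$, and let $f,h\in K$. Then
\[
 s_\alpha^{\,x}\,\lambda_\alpha(f)^{s_\alpha}\,\lambda_\alpha(h)
 \ \Rightarrow\ hf^x,
\]
with weight $3$ and depth $1$.
\end{lemma}

\begin{proof}
Let $s=s_\alpha$ and $R=s^x$. The element $\lambda_\alpha(f)^s$ is supported below the
vertex $1$, so it commutes with $x$. By \eqref{eq:persist},
\[
 \lambda_\alpha(f^x)^R=\lambda_\alpha(f)^{xR}=\lambda_\alpha(f)^{sx}
 =\lambda_\alpha(f)^s.
\]
Hence the left-hand side in the statement equals
$\lambda_\alpha(f^x)R\lambda_\alpha(h)$, which is conjugate to
$\lambda_\alpha(hf^x)R$. Finally, $R\in K$ has order $3$ and moves $\alpha$.
\end{proof}

\subsection{Templates}
We call \emph{blocks} the four even words
\[
 \bz=0000,\qquad \bo=0011,\qquad \ba=\alpha\alpha\alpha\alpha\quad(\alpha=2,3),
\]
and we put $\Lambda=\lambda_{\bz}$. Let $C$ be the finite set consisting of
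$r_2,r_3,R_{4,2},R_{4,3}$ and their inverses. The \emph{constants} are the elements of
\[
 D=\langle\Lambda^j(\gamma):\gamma\in C,\ j\ge0\rangle\le K.
\]
By Lemma~\ref{lem:router}, any block is transported to $\bz$, and hence to any other
block, by some constant. Consequently $\lambda_v(D)\le D$ for every block $v$.

We use variables $\xi,\eta,\ldots$, each of which has a type $\alpha\in\{2,3\}$ and
takes values in $H_\alpha$.

\begin{definition}
\emph{Templates} are the formal expressions obtained by the following rules.
Constants are templates. If $U$ and $V$ are templates with no variable in common, then
$UV$ is a template. If $\xi$ does not occur in the template $U$, then $U^\xi$ is a
template. A template is \emph{flat} if the last rule is applied only to constants $U$.
\end{definition}

So each variable is used only once, although different variables may be given the
same value. The value $U(\bx)$ of a template at a tuple $\bx$ lies in $K$. Inverses of
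templates, and their conjugates by constants, can be written as templates. Whenever we
state a reduction between values of given templates, \emph{its weight and depth do not
depend on the values of the variables}. This will be apparent in each proof.

For a template $U$ and a block $v$ there is a template $\lambda_v(U)$, in the same
variables, whose value is $\lambda_v(U(\bx))$. It is defined in the obvious way on
constants and products. If $\xi$ has type $\alpha$, then in view of
\eqref{eq:persist} we can put
\[
 \lambda_v(U^\xi)=\kappa^{-1}\,\lambda_{\ba}(U)^\xi\,\kappa,
\]
where $\kappa$ is a constant transporting $\ba$ to $v$. If $U$ is flat, so is
$\lambda_v(U)$.

A \emph{carrier} is a template $\Lambda^j(s_\alpha^{\,\xi})$, where $j\ge0$ and $\xi$
has type $\alpha$. A template is \emph{standard} if it is a product of constants and
carriers. Standard templates are flat.

\begin{lemma}\label{lem:standard}
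For every template $U$ there is a standard template $S$, in the same variables, such
that $S(\bx)\Rightarrow U(\bx)$ for all admissible $\bx$.
\end{lemma}

\begin{proof}
Write $U$ as a product of constants, carriers and further factors of the form $V^\xi$.
We argue by induction on the number of variables occurring in these further factors.
Applying $\lambda_v$, for a block $v$, need not change this number: $\lambda_v$ is
$\Lambda$ followed by conjugation by a constant, so it turns a carrier into a product
of a carrier and two constants.

If the number is zero, $U$ is standard. Otherwise let $U=U_1V^\xi U_2$, where $V^\xi$
is one of the further factors and $\xi$ has type $\alpha$. Put
\[
 U'=s_\alpha^{\,\xi}\cdot s_\alpha^{-1}\lambda_{\ba}(V)s_\alpha
 \cdot\lambda_{\ba}(U_2U_1).
\]
Let $x$ be the value of $\xi$. By Lemma~\ref{lem:open} and \eqref{eq:persist}, the
values satisfy
\[
 U'\ \Rightarrow\ \lambda_{\alpha\alpha\alpha}(U_2U_1)\,
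 \lambda_{\alpha\alpha\alpha}(V)^x
 =\lambda_{\alpha\alpha\alpha}(U_2U_1V^x)\ \Rightarrow\ U_2U_1V^x\ \Rightarrow\ U.
\]
In $U'$ the variable $\xi$ lies in a carrier, so the induction hypothesis applies
to $U'$.
\end{proof}

Next we show that the sections of a variable can be read any number of times without
losing the variable itself.

\begin{lemma}\label{lem:copy}
Let $U$ be a flat template containing two variables $\xi,\eta$ of the same type
$\alpha$, and let $v\in\{\bz,\bo\}$. There is a flat template $U'$, in the variables
of $U$ other than $\eta$, with the following property. If the value $x$ of $\xi$ fixes
$v$, and $\eta$ has the value $x|_v$, then the value of $U'$ reduces to that of $U$.
The values need not be admissible.
\end{lemma}

\begin{proof}
After a cyclic permutation of the factors, we have $U=d_1^{\,\xi}U_1d_2^{\,\eta}U_2$,
with $d_1,d_2\in D$ and $U_1,U_2$ flat. Put
\[
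 U'=\bigl(\lambda_{\ba}(d_1)\lambda_v(d_2)\bigr)^\xi\,
 \lambda_{\ba}(U_1)\,\lambda_v(U_2)\,R_{4,\bar\alpha}.
\]
Its value is
$\lambda_{\ba}(d_1^{\,x}U_1)\,\lambda_v(d_2^{\,x|_v}U_2)\,R_{4,\bar\alpha}$. Since
$\ba$ and $v$ are even words over $\{0,1,\alpha\}$, Lemma~\ref{lem:router} allows us
to apply \eqref{eq:product}.
\end{proof}

For the rest of the paper we fix four variables $\xi_1,\xi_2,\xi_3,\xi_4$, of types
$3,3,2,3$.

\begin{proposition}\label{prop:read}
Let $U$ be a template. Assign to each of its variables $\zeta$ an \emph{address}
$(i,w)$, where $\xi_i$ has the same type as $\zeta$ and $w\in\{\bz,\bo\}^*$. Assume
that, for each $i$, at most one variable has the address $(i,w)$ with $w$ empty. Then
there is a standard template $S$ in $\xi_1,\ldots,\xi_4$ such that
\[
 S(x_1,\ldots,x_4)\Rightarrow U(\mathbf z)
\]
whenever all $x_i$ and all entries of $\mathbf z$ are admissible and the following
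holds: for every variable of $U$, with address $(i,w)$, the element $x_i$ fixes $w$
and the value of the variable is $x_i|_w$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard} we may assume that $U$ is flat. Multiplying $U$ by factors
$1^\zeta$ with new variables $\zeta$, we may also assume that the set of addresses is
closed under deleting the last block, and contains the four addresses with empty word.
The new variables receive the values prescribed by their addresses. Rename as $\xi_i$
the unique variable whose address consists of $i$ and the empty word.

Now eliminate the other variables, in order of decreasing length of the address. A
variable with address $(i,wv)$, where $v$ is a block, is eliminated by
Lemma~\ref{lem:copy}, using a variable with address $(i,w)$. This leaves a template in
$\xi_1,\ldots,\xi_4$, to which we apply Lemma~\ref{lem:standard} again.
\end{proof}

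\subsection{A universal template}
So far the constants of a template may be arbitrarily complicated. We now transfer
this complexity to the values of the variables. Let $\mathcal V$ be the family of all
finite sets of binary words beginning with $0$, none of which is a prefix of another.
For $V\in\mathcal V$ put
\[
 \lambda_V(g)=\prod_{v\in V}\lambda_v(g),\qquad
 \mu_V^\alpha(h)=\prod_{v\in V}\mu_v^\alpha(h)\qquad(g\in G,\ h\in H_\alpha').
\]
The element $\mu_V^\alpha(h)$ is admissible, and it fixes every $v\in V$ with
section $h$.

\begin{lemma}\label{lem:write}
For every $g\in\Lambda(K)$ there is a template $T$ such that, for all
$V\in\mathcal V$, the element $\lambda_V(g)$ is the value of $T$ at some admissible
tuple.
\end{lemma}

\begin{proof}
Let $P$ be the set of all $g\in G$ for which such a template exists. Renaming
variables, we see that $P$ is a subgroup. It is normalised by
$E=\langle H_2',H_3'\rangle$, since $\lambda_V(g^h)=\lambda_V(g)^{\mu_V^\alpha(h)}$
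for $h\in H_\alpha'$.

We claim that $\lambda_{00}(f_0)\in P$. Given $V\in\mathcal V$, put
$W=\{v00:v\in V\}$ and
\[
 x_\alpha=\mu_W^\alpha(r_\alpha)=\mu_V^\alpha\bigl(\mu_{00}^\alpha(r_\alpha)\bigr).
\]
By Lemma~\ref{lem:r}, $x_\alpha$ is inverted by an element
$y_\alpha\in\mu_V^\alpha(H_\alpha')$. Both $x_\alpha$ and $y_\alpha$ lie in
$\mu_0^\alpha(H_\alpha')$, and this subgroup commutes with its conjugate by
$r_\alpha$. The double commutator computation behind Lemma~\ref{lem:grig}, together
with \eqref{eq:invert}, gives
\[
 \bigl[[r_\alpha,x_\alpha],y_\alpha\bigr]
 =\bigl[(x_\alpha^{-1})^{r_\alpha}x_\alpha,y_\alpha\bigr]
 =[x_\alpha,y_\alpha]=x_\alpha.
\]
So $x_\alpha$ is the value at an admissible tuple of the template
$(r_\alpha^{-1}r_\alpha^{\,\xi})^{-1}(r_\alpha^{-1}r_\alpha^{\,\xi'})^\eta$, which
does not depend on $V$. Consequently $[x_2,x_3]$ is also the value at an admissible
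tuple of a template independent of $V$.

To prove the claim it remains to check that $[x_2,x_3]=\lambda_W(f_0)$. Both $x_2$ and
$x_3$ fix each vertex of $W$, with sections $r_2$ and $r_3$, so the equality holds
below $W$. Let $w$ be a word with no prefix in $W$. If $w$ is binary, it is fixed by
$x_2$ and $x_3$. Otherwise let $\alpha$ be its first non-binary letter. After deleting
the letters $\bar\alpha$, the word still has no prefix in $W$, so $x_{\bar\alpha}$
fixes $w$. Thus $x_2$ and $x_3$ have disjoint supports on the invariant set of words
with no prefix in $W$, and they commute there. This proves the claim.

By Lemma~\ref{lem:L}, it follows that $\lambda_{00}(f_0^{\,g})\in P$ for all $g\in L$.
Proposition~\ref{prop:K} now gives $\Lambda(K)\le\lambda_{000}(K)\le P$.
\end{proof}

\begin{proposition}\label{prop:universal}
There is a template $F$, in $\xi_1,\ldots,\xi_4$ and further variables
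$\eta_1,\ldots,\eta_m$, with the following property. For every standard template $S$
in $\xi_1,\ldots,\xi_4$ there is an admissible tuple $\by=(y_1,\ldots,y_m)$ such that
\[
 F(\bx,\by)\Rightarrow S(\bx)\qquad\text{for all admissible }\bx=(x_1,\ldots,x_4).
\]
The weight is greater than $1$, the depth is positive, and both depend only on $S$.
\end{proposition}

\begin{proof}
For $\gamma\in C$, let $T_\gamma$ be a template provided by Lemma~\ref{lem:write} for
$\Lambda(\gamma)$. For $1\le i\le4$, let $\alpha$ be the type of $\xi_i$, let $\kappa$
be a constant transporting $\ba$ to $\bz$, and put
\[
 F_i=(T_{s_\alpha})^{\eta\,\kappa^{-1}\xi_i\,\kappa\,\eta'}.
\]
The exponent stands for five successive conjugations, and $\eta,\eta'$ have type
$\bar\alpha$. With one more variable $\eta''$ of type $3$, we define
\[
 F=F_1F_2F_3F_4\cdot\prod_{\gamma\in C}T_\gamma\cdot r_3^{-1}r_3^{\,\eta''}.
\]
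Here the variables other than the $\xi_i$ are renamed so as to be all distinct.

Let $S$ be standard. Expanding its constants, write $S=B_1\cdots B_M$ with
$B_l=\Lambda^{j_l}(\beta_l)$. Each $\beta_l$ either belongs to $C$ or has the form
$s_\alpha^{\,\xi_i}$, and every $i$ occurs exactly once. Choose an even $n\ge2$ for
which there are $M$ distinct even binary words $u_1,\ldots,u_M$ of length $n$. Number
them in the order in which they appear in the $R_{n,3}$-orbit of $u_1$. Put
\[
 z=\mu_{\bz}^3(R_{n,3}),\qquad R=r_3^{-1}r_3^{\,z}=(z^{-1})^{r_3}z.
\]
Viewed in $H$, the two factors of $R$ are supported below the vertices $1$ and $0$,
respectively. Hence $R\in K$ has order $3^n$, and it fixes $\bz$ with section
$R_{n,3}$. By Lemma~\ref{lem:router} and \eqref{eq:product},
\begin{equation}\label{eq:universal}
 \prod_{l=1}^M\lambda_{\bz u_l}\bigl(\Lambda(B_l(\bx))\bigr)\cdot R
 \ \Rightarrow\ \Lambda(S(\bx))\ \Rightarrow\ S(\bx),
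\end{equation}
with weight $3^n$ and depth $n+8$. We show that the left-hand side equals
$F(\bx,\by)$ for an admissible $\by$ which does not depend on $\bx$.

We give $\eta''$ the value $z$, which produces the factor $R$. The other $M$ factors
commute with each other. The $l$-th one is $\lambda_{v_l}(\Lambda(\beta_l))$, where
$v_l=\bz u_l\bz^{j_l}$. For $\gamma\in C$, the set $V=\{v_l:\beta_l=\gamma\}$ belongs
to $\mathcal V$, and we choose the values of the variables of $T_\gamma$ so as to
obtain $\lambda_V(\Lambda(\gamma))$.

Finally, let $\beta_l=s_\alpha^{\,\xi_i}$, and write $w=v_l\bz=\bz w'$. The $l$-th
factor is $\lambda_w(s_\alpha^{\,x_i})$. By Lemma~\ref{lem:write} with $V=\{v_l\}$, we
can give the copy of $T_{s_\alpha}$ in $F_i$ the value $\lambda_w(s_\alpha)$. The word
$w'$ is even and binary, so some power $h$ of $R_{|w'|,\bar\alpha}$ transports
$\alpha^{|w'|}$ to $w'$. Let $y=\mu_{\bz}^{\bar\alpha}(h)$. Then $\kappa y$ transports
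$\alpha^{|w|}$ to $w$. By \eqref{eq:persist}, the element
$y^{-1}\kappa^{-1}x_i\kappa y$ fixes $w$ with section $x_i$. Giving $\eta$ and $\eta'$
the admissible values $y^{-1}$ and $y$, we find that $F_i$ has the value
$\lambda_w(s_\alpha^{\,x_i})$. This accounts for all the factors in
\eqref{eq:universal}.
\end{proof}

\section{Proofs of Theorems A--C}\label{sec:proofs}

The counters will be represented by the elements
\[
 \theta_n=t_3^{\,2\cdot16^n}\qquad(n\ge0),
\]
which are admissible of type $3$. Let $\bo'=0101$. By \eqref{eq:counter}, the element
$t_3^{16}$ fixes $\bz$ with section $t_3$. Hence
\begin{equation}\label{eq:theta}
 \theta_{n+1}\text{ fixes }\bz\text{ and }\theta_{n+1}|_{\bz}=\theta_n.
\end{equation}
Again by \eqref{eq:counter}, $\theta_0$ transports $\bo$ to $\bo'$ and $\bo'$ to
$\bo$. For $n>0$ the element $\theta_n$ is an even power of $\theta_0$, so it fixes
$\bo$ with trivial section. This gives a test for zero: if $\hat y$ fixes both $\bo$
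and $\bo'$, then $\theta_n\hat y\theta_n$ fixes $\bo$, and
\begin{equation}\label{eq:test}
 (\theta_n\hat y\theta_n)|_{\bo}=
 \begin{cases}\hat y|_{\bo'}&\text{if }n=0,\\ \hat y|_{\bo}&\text{if }n>0.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $F$ and $m$ be as in Proposition~\ref{prop:universal}. We shall construct
admissible elements $p_2,p_3$, of types $2,3$, and an admissible tuple
$\by_q=(y_{q,1},\ldots,y_{q,m})$ for every state $q$. A configuration will be encoded
by
\[
 g(q,n_1,n_2)=F(\theta_{n_1+1},\theta_{n_2+1},p_2,p_3,\by_q)\in K.
\]
To avoid circularity we first choose templates, then the tuples $\by_q$, and only at
the end the elements $p_2,p_3$.

\emph{Step 1: the templates.} For the non-halting states $q$ and for $1\le j\le m$,
choose distinct words $w_{q,j}\in\{\bz,\bo\}^*$, all of the same positive length. Let
$\kappa_\alpha$ be a constant transporting $\ba$ to $\bo$. Fix a non-halting state
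$q$, and introduce symbols with the following types and addresses:
\begin{itemize}
\item $\Theta_i$, for $i=1,2$, has type $3$ and address $(i,\bz)$;
\item $\xi_3$ and $\xi_4$ have the addresses $(3,w)$ and $(4,w)$ with $w$ empty;
\item $Y_j$, for $1\le j\le m$, has the type of $\eta_j$, and has address
$(3,w_{q,j})$ or $(4,w_{q,j})$ according as this type is $2$ or $3$.
\end{itemize}
In $F$, replace every constant $d$ by $\lambda_{\bo}(d)$, and replace the conjugating
variables as follows:
\begin{gather*}
 \xi_i\longmapsto\kappa_3^{-1}\,\Theta_i^{\,16^{1+\delta_i(q)}}\kappa_3\quad(i=1,2),\\
 \xi_3\longmapsto\kappa_2^{-1}\xi_3\kappa_2,\qquad
 \xi_4\longmapsto\kappa_3^{-1}\xi_4\kappa_3,\qquad
 \eta_j\longmapsto\Theta_{i(q)}Y_j\Theta_{i(q)}.
\end{gather*}
Read conjugation by a product as a succession of conjugations, and regard each
occurrence of a symbol as a separate variable with the indicated address. The result
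is a template $U_q$. The symbols $\xi_3$ and $\xi_4$ occur only once, so
Proposition~\ref{prop:read} applies and gives a standard template $S_q$. For the
halting state, let $S_q$ be obtained in the same way from the constant template
$U_q=1$. None of these choices involves values of variables.

\emph{Step 2: the values.} For each state $q$, let $\by_q$ be the tuple which
Proposition~\ref{prop:universal} associates with $S_q$. If $q$ is non-halting and
$\eta_j$ has type $\alpha$, put
\[
 \hat y_{q,j}=\mu^\alpha_{\bo'}(y_{q',j})\,\mu^\alpha_{\bo}(y_{q'',j}).
\]
Then put
\[
 p_\alpha=\prod\mu^\alpha_{w_{q,j}}(\hat y_{q,j}),
\]
where the product runs over the non-halting states $q$ and the indices $j$ for which
$\eta_j$ has type $\alpha$. All these elements are admissible, and $p_\alpha$ fixes
each of the corresponding words $w_{q,j}$ with section $\hat y_{q,j}$.

\emph{Step 3: one step of the machine.} Suppose that $\M$ passes from $(q,n_1,n_2)$ to
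$(q^*,n_1^*,n_2^*)$, all counters being non-negative, and let
$\bx=(\theta_{n_1+1},\theta_{n_2+1},p_2,p_3)$. By \eqref{eq:theta} and Step~2, the
addresses prescribe the admissible values $\theta_{n_i}$ for $\Theta_i$ and
$\hat y_{q,j}$ for $Y_j$. With these values, all the conjugators substituted in Step~1
fix $\bo$. By \eqref{eq:persist}, those substituted for $\xi_1,\ldots,\xi_4$ have the
sections
\[
 \theta_{n_1^*+1},\qquad\theta_{n_2^*+1},\qquad p_2,\qquad p_3
\]
at $\bo$. By \eqref{eq:test}, the one substituted for $\eta_j$ has the section
$y_{q^*,j}$. Induction on the construction of $F$, using \eqref{eq:sections}, shows
that the value of $U_q$ is $\lambda_{\bo}(g(q^*,n_1^*,n_2^*))$. Therefore
\begin{equation}\label{eq:step}
 g(q,n_1,n_2)\ \Rightarrow\ S_q(\bx)\ \Rightarrow\
 \lambda_{\bo}\bigl(g(q^*,n_1^*,n_2^*)\bigr)\ \Rightarrow\ g(q^*,n_1^*,n_2^*).
\end{equation}
If $q$ is the halting state, we obtain instead $g(q,n_1,n_2)\Rightarrow1$. In both
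cases the depth is positive, and the weight $\ell_q>1$ is a power of $3$ which depends
only on $q$. Put $e=1+\max_q\ell_q$, so that $e\equiv1\pmod{\ell_q}$ for all $q$.

\emph{Step 4: conclusion.} The variable $\xi_1$ occurs once in $F$, and
$\theta_{n+1}=\tau^{16^n}$. Hence there are $f_1,h,h'\in G$, independent of $n$, with
$g(q_0,n,0)=h\,\tau^{-16^n}f_1\tau^{16^n}h'$. Put $f_2=h'h$. Then $g_n$ is conjugate
to $g(q_0,n,0)$, and in particular $g_n\in K$.

Suppose that $\M$ halts on input $n$. Then $g_n\Rightarrow1$. We apply
Lemma~\ref{lem:reduction}(a), and Lemma~\ref{lem:reduction}(c) for $K_\infty=1$, to
each step of the run, beginning with the last one. It follows that the order of $g_n$
is a power of $3$, and that $g_n$ is conjugate to $g_n^e$.

Suppose now that $\M$ does not halt on input $n$. Then \eqref{eq:step} can be applied
$j$ times, for any $j$. By Lemma~\ref{lem:reduction}(a) we get $\ord(g_n)\ge3^j$, so
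the order is infinite. The element reached after $j$ steps is trivial modulo $K_0=K$.
Going backwards with Lemma~\ref{lem:reduction}(b) and (c), we see that the image of
$g_n$ in $K/K_j$ has order a power of $3$ and is conjugate to its $e$-th power. By
Corollary~\ref{cor:finite}, the same holds in every finite quotient of $G$.
\end{proof}

For the conjugacy problem we need to know that $g_n$ is not conjugate to $g_n^e$ in
the non-halting case. We use Szegedy's lower bound for the puzzle \cite{Sze99} (see
also \cite{CS04,Gro16}), in the following form. For fixed $k$, if a sequence of
$\rho\ge2$ legal moves, starting from any configuration, moves every disc at least
once, then the number of discs is $O((\log\rho)^{k-2})$.

\begin{lemma}\label{lem:power}
Let $k\ge3$ and $e\ge2$. If $g\in H^{(k)}$ is conjugate to $g^e$, then $g$ has finite
order.
\end{lemma}

\begin{proof}
Removing the discs which never move leaves a legal sequence of moves. So Szegedy's
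bound shows that at most $d=O((\log\rho)^{k-2})$ discs take part in any sequence of at
most $\rho$ moves. A disc can move only after all the discs initially above it have
moved. Hence only the top $d$ discs of each peg can move, and at most $k^{kd}$
configurations can be reached from a given one by elements of length at most $\rho$.

Suppose that $g^h=g^e$ and that $g$ has infinite order. The identity
$g^{i+ej}=g^i(g^j)^h$ shows that the elements $g^j$ with $0\le j<e^n$ have length
$O(n)$. Since the orbits of $g$ on configurations have unbounded lengths, these
elements take some configuration to $e^n$ different ones. For large $n$ this
contradicts the preceding bound.
\end{proof}

For $k\ge4$, the moves among the pegs $0,1,2,3$ ignore all other letters, so they
generate a copy of $H^{(4)}$ in $H^{(k)}$. We regard $G$ as a subgroup of $H^{(k)}$ in
this way.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
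Apply Theorem~\ref{thm:C} to a machine whose set of halting inputs is not recursive.
A word representing $g_n$ is computable from $n$, and $g_n$ has finite order if and
only if the machine halts on input $n$. This proves (1). By Theorem~\ref{thm:C} and
Lemma~\ref{lem:power}, halting is also equivalent to $g_n$ being conjugate to $g_n^e$
in $H^{(k)}$, which proves (2).

For (3), let $h_n=\lambda_0(g_n)\lambda_1(g_n)$, formed in the tree over four letters.
Since $g_n\in K$, we have $h_n\in K\le G$. Equality of finite-state automorphisms is
decidable, so a word representing $h_n$ can be found by exhaustive search. The
involution $a_{01}$ transports $0$ to $1$ and $1$ to $0$, and therefore commutes with
$h_n$. Looking at the first level, we see that $(a_{01}h_n)^j=a_{01}$ if and only if
$j$ is odd and $g_n^j=1$. Thus $a_{01}\in\langle a_{01}h_n\rangle$ exactly when $g_n$
has odd order, that is, exactly when the machine halts on input $n$.
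\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take a machine and an input $n$ on which it does not halt, and let $g_n$ and $h_n$ be
as above. Every homomorphism from $H^{(k)}$ to a finite group restricts to $G$. By
Theorem~\ref{thm:C}(2), the element $g_n^e$ lies in the closure of the conjugacy class
of $g_n$. By Lemma~\ref{lem:power}, it does not lie in the class itself.

Similarly, the proof of Theorem~\ref{thm:C} shows that for each $j$ there is a power
$\ell$ of $3$ with $g_n^\ell\in K_j$. Then
$(a_{01}h_n)^\ell=a_{01}h_n^\ell\in a_{01}K_{j+1}$. By Corollary~\ref{cor:finite},
$a_{01}$ belongs to the closure of $\langle a_{01}h_n\rangle$. It does not belong to
this subgroup, because $g_n$ has infinite order. Finally, a group with a non-closed
cyclic subgroup is neither subgroup separable nor double coset separable.
\end{proof}

\section{Open questions}\label{sec:questions}

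In Theorem~\ref{thm:A}(3) the element is fixed and the subgroup is part of the input.
Our proof does not settle the opposite situation.

\begin{question}
Does $H^{(4)}$ contain a fixed finitely generated subgroup in which membership is
undecidable?
\end{question}

The construction stores its data in the infinite groups $H_\alpha$ of elements
satisfying \eqref{eq:persist}. With three pegs the corresponding groups have order
$2$, and the method gives nothing.

\begin{question}
Is $H^{(3)}$ subgroup separable?
\end{question}

We have never used the move between the pegs $2$ and $3$. On the other hand, both
triangles of pegs in the generating set of $G$ were needed.

\begin{question}
Is the order problem decidable in the subgroups of $H^{(4)}$ generated by the moves
along a path, a star or a cycle on the four pegs?
\end{question}

\end{document}
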